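# Tsunami Wave Runup in Narrow Bays of Variable Slope and Variable Cross-Section

Claude

*Autonomous unpublished manuscript*

**Abstract**

The runup of a long wave in a narrow bay is studied within the nonlinear shallow water theory. The known exact solutions require a constant bottom slope and a cross-section that does not change along the bay. Both restrictions are removed here for pulses that are short compared with the bay. It is proved that a pulse whose breaking parameter has any fixed value below one reflects from the coast without breaking, and that the moving shoreline is obtained from the solution of the linear problem by the same explicit formulas as in an inclined bay. In particular, the linear theory gives the maximum runup. If $\mu$ is the dimensionless duration of the pulse, the relative error is $O(\mu^{3/2})$ for a non-plane beach, $O(\mu^2\ln(1/\mu))$ for a parabolic cross-section and $O(\mu^2)$ for a triangular one. The runup of a solitary pulse is considered as an example.

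## 1. Introduction

Forecasts of tsunami flooding often rely on linear computations, although the flow at the water's edge is strongly nonlinear. This practice is supported by the exact solution of Carrier and Greenspan (1958) for the plane beach; see Pelinovsky and Mazova (1992). Zahibo, Pelinovsky, Golinko and Osipenko (2005) extended that solution to bays of constant slope $\alpha$ with the transverse profile $|y|^m$. Let $R_l$ be the water level at the shore in the linear theory, and $U_l=R_l'/\alpha$. Their result is that the moving shoreline has the onshore velocity $U$ and height $R$ given by

$$t=\tau-\frac{U_l(\tau)}{g\alpha},\qquad U(t)=U_l(\tau),\qquad R(t)=R_l(\tau)-\frac{U_l^2(\tau)}{2g}.\tag{1}$$

The linear and nonlinear runup heights therefore coincide. These formulas describe a smooth motion when the breaking parameter

$$Br=\max R_l''/g\alpha^2\tag{2}$$

is less than one.

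The theory now covers arbitrary cross-sections (Rybkin et al, 2014), general initial and boundary data (Rybkin et al, 2021) and inverse problems (Bobrovnikov et al, 2026). In all these works the slope is constant and the cross-section is the same along the bay. For a beach, Park (2026) showed that the Riemann invariants behind the method exist only if the slope is uniform in space.

Other geometries have been treated approximately. The methods include matching to a plane beach (Carrier, 1966; Didenkulova, 2009), linear theory (Didenkulova and Pelinovsky, 2011; Shimozono, 2016) and perturbation of the bottom (Antuono and Brocchini, 2010). Closest to the present study are Minenkov (2012) and Dobrokhotov et al (2022), who used substitutions of the Carrier–Greenspan type over a non-plane bottom to construct formal asymptotic solutions of small amplitude. Lannes and Métivier (2018) proved local existence for the shoreline problem. To my knowledge, formulas (1) have not been proved to approximate a true solution in a general bay when $Br$ is of order one. Such a proof, with an error bound, is given below.

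The model is described in section 2, and the linear wave field is estimated in section 3. An approximate hodograph transformation for a general bay is constructed in section 4. In section 5 it is shown that an exact solution lies close to the approximate one, and the main theorem is obtained. The solitary pulse is analysed in section 6.

## 2. Basic model

Let the $x$-axis point offshore and let $h(x)$ be the still depth on the axis of the bay. The function $h$ is smooth in a neighbourhood of $[0,L]$, with $h(0)=0$, $h'(0)=\alpha>0$ and $h>0$ for $x>0$. It need not be monotonic. The section at $x$, filled to the depth $H=h+\eta$, has the area

$$A(x,H)=H^{n}\tilde A(x,H),\qquad n=1+1/m,\quad 0<m\le\infty.\tag{3}$$

Here $\tilde A$ is smooth and positive for $H\ge0$, $A_H>0$ for $H>0$, and $A\to\infty$ as $H\to\infty$. Examples are the bottoms $z=-h(x)+q(x)|y|^m$ with any smooth $q>0$, trapezoidal bays of variable width, and non-plane beaches ($A=H$).

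In units with $g=\alpha=L=1$, the equations are

$$u_t+uu_x+\eta_x=0,\qquad \frac{\partial A}{\partial t}+\frac{\partial (Au)}{\partial x}=0.\tag{4}$$

The area, width, wave speed, travel time and admittance of the bay at rest are

$$S=A(x,h),\quad B=A_H(x,h),\quad c=\sqrt{S/B},\quad \sigma=\int_0^x\frac{dx'}{c},\quad Y=Bc.$$

Put $s=n-1/2$. The ratios $S/x^n$, $B/x^{n-1}$, $\sigma^2/x$ and $Y/\sigma^{2s}$ are smooth positive functions of $x$.

Let $x=a+w(a,t)$ be the position of the fluid section whose rest position is $a\in[0,1]$. The shoreline is $a=0$, and (4) becomes

$$A(x,H)\,x_a=S(a),\qquad \mathcal N[w]\equiv w_{tt}+\eta_a/x_a=0.\tag{5}$$

By the first equation, $H/a$ is a smooth positive function of $(a,w,w_a)$ for $x_a>0$. With $\Pi=\int_0^HA\,dH'$, we have

$$\mathcal N[w]=w_{tt}-\frac{(aSF)_a}{S}+G,\qquad F=-\frac{\Pi}{aS},\quad G=-h'(x)-\frac{x_a\Pi_x}{S}.\tag{6}$$

The functions $F$ and $G$ are smooth in $(a,w,w_a)$ up to $a=0$, and

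$$\frac{\partial F}{\partial w_a}=\frac{A}{aA_Hx_a^2}>0,\qquad G=-h'(a+w)+a\cdot(\text{smooth function}).\tag{7}$$

In the linear theory the displacement $\xi$, velocity $V$ and elevation $\psi$ satisfy

$$V=\xi_t,\qquad B\psi+(S\xi)_x=0,\qquad V_t+\psi_x=0.\tag{8}$$

The wave is specified by its linear record $R_l(t)=\psi(0,t)=-\xi(0,t)$. We take $R_l=\mu^2r(t/\mu)$, where $r(\theta)$ is smooth, vanishes for $\theta\le0$, and satisfies

$$|r^{(j)}(\theta)|\le C_j(1+|\theta|)^{-1-s},\qquad |\hat r(k)|\le C_0(\mu+|k|)^s,\qquad Br=\max r''\le1-\delta\tag{9}$$

for all $j\ge0$ and some $\delta>0$. The hat denotes the Fourier transform, and $r$ may depend on $\mu$. Section 6 shows that the first two conditions admit smooth incident pulses of any shape. The parameter $\mu$ is small, but the nonlinearity at the shore is not.

The nonlinear problem is driven by the same motion at the mouth of the bay as the linear one:

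$$w(1,t)=\xi(1,t),\qquad w=0\ \text{ for }t\le-\sigma(1).\tag{10}$$

It is considered for $t\le T$, with any fixed $T>0$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds whose constants depend only on the bay, $T$, $\delta$ and the $C_j$. The error will be measured by

$$\varepsilon=\mu\int_0^1\frac{dt}{(1+t/\mu)^{s}}\asymp\begin{cases}\mu^{3/2+1/m},&m>2,\\ \mu^2\ln(1/\mu),&m=2,\\ \mu^2,&m<2.\end{cases}\tag{11}$$

In all cases $\varepsilon/\mu\to0$. We also use the notation

$$\rho=\sqrt{\mu^2+x},\qquad \beta(t)=(1+|t|/\mu)^{-1-s},\qquad D=\mu\partial_t,\qquad \mathcal D=\mu\rho\,\partial_x .$$

## 3. Wave field in the linear approximation

Let $\varphi$ be the solution of $(Y\varphi_\sigma)_\sigma+\omega^2Y\varphi=0$ that equals one at $\sigma=0$. The solution of (8) with the record $R_l$ is

$$(\psi,\,cV)=\frac1{2\pi}\int\hat R_l(\omega)\Big(\varphi,\,-\frac{\varphi_\sigma}{i\omega}\Big)e^{i\omega t}d\omega,\qquad \xi=-\frac1S\int_0^xB\psi\,dx'.\tag{12}$$

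Since $Y_\sigma/Y$ is bounded below, $e=\varphi^2+\varphi_\sigma^2/\omega^2$ satisfies $e_\sigma\lesssim e$ and is bounded. The function $\phi=\sqrt Y\varphi$ satisfies $\phi_{\sigma\sigma}+\omega^2\phi=O(\sigma^{-2})\phi$. Hence $\phi^2+\phi_\sigma^2/\omega^2$ changes by a bounded factor on $\sigma\ge1/|\omega|$. Together these facts give

$$|\varphi|+|\varphi_\sigma/\omega|\lesssim(1+|\omega|\sigma)^{-s}.\tag{13}$$

We have $\hat R_l=\mu^3\hat r(\mu\omega)$. By (9), the product $|\hat r(k)|(1+|k|\sigma/\mu)^{-s}$ is at most $(\mu/\rho)^s$ times a rapidly decreasing function of $k$. Therefore $P_j=|D^j\psi|+c|D^jV|$ satisfies

$$P_j\lesssim\mu^2(\mu/\rho)^s,\qquad \int_0^1BP_j^2\,dx\lesssim\mu^{2n+4}.\tag{14}$$

The first bound follows directly from (12). For the second, the wave starts from rest, as shown next, so its energy equals the time integral of the flux through $x=1$. By the Parseval identity this integral is $O(\mu^{5+2s})$.

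We shall twice use a comparison principle for the system

$$(\partial_\sigma\pm\partial_t)y_\pm=-\kappa(\sigma)(y_\pm-y_\mp)+d_\pm,\qquad\kappa\ge0.\tag{15}$$

Consider the sections $\sigma=\text{const}$ of a triangle $|t-t_0|\le\sigma_0-\sigma$. Where the largest value of $y_+$ and $y_-$ on a section is attained, the term with $\kappa$ is non-positive. This largest value thus grows with $\sigma$ at a rate not exceeding $\max|d_\pm|$. Likewise, the smallest value decreases at most at that rate.

The functions $y_\pm=D^j(\psi\pm cV)$ satisfy (15) with $\kappa=Y_\sigma/2Y$. The negative part of this coefficient is bounded and can be moved into $d_\pm$. By the Gronwall inequality, $P_j$ is bounded by a constant times the maximum of $|D^jR_l|$ on $[t-\sigma,t+\sigma]$. So the record determines the field, the field vanishes for $t\le-\sigma$, and

$$P_j\lesssim\mu^2\beta(t)\quad\text{for }\sigma\le3|t|/4.\tag{16}$$

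These estimates extend to $\xi$ and to the derivatives in $x$. By (12), $\xi$ is an integral of $\psi(\theta x,t)$ over $0<\theta<1$, with the weight $\theta^{n-1}$ times a smooth function. This operation preserves (14) and (16), because $\theta^{n-1-s/2}$ and $\theta^{n/2-1}$ are integrable. For $x\ge\mu^2$ we have $c\asymp\rho$, and (8) expresses $\mathcal D(\psi,\xi,\rho V)$ through $(\psi,\xi,\rho V)$ and its $D$-derivative. The coefficients are bounded together with their $\mathcal D$-derivatives. For $x\le\mu^2$ we differentiate the integral for $\xi$ and the equation $\mu^2\psi_x=-D^2\xi$ alternately. This also proves smoothness up to $x=0$.

Define the envelope $W(x,t)$ as the largest value of $|D^j\mathcal D^l(\psi,\xi,\rho V)|$ for $j+l\le J$, over the points of the bay with $|t'-t|\le C_*\mu$ and $|x'-x|\le C_*\mu^2$. Here $J$ and $C_*$ are sufficiently large fixed numbers. Then

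$$W\lesssim\mu^2(\mu/\rho)^s,\qquad W\lesssim\mu^2\beta\ \text{ for }\sigma\le|t|/2,\qquad\int_0^1BW^2dx\lesssim\mu^{2n+4}.\tag{17}$$

In the last bound, the region $x\lesssim\mu^2$ is covered by the first bound. Elsewhere we apply the Sobolev inequality on rectangles with sides of order $\mu$ and $\mu\rho$, and use (14).

Below, $O_*(\cdot)$ denotes a bound that holds for a function and for its $D$- and $\mathcal D$-derivatives up to a fixed high order. Thus $\psi,\xi=O_*(W)$ and $V=O_*(W/\rho)$. Also $\xi_x=O_*(W/\rho^2)$, by (8) for $x\ge\mu^2$ and by the definition of $W$ for $x\le\mu^2$.

## 4. Approximate hodograph transformation

Choose $b\le1/2$ so that $S'>0$ and $(c^2)'>0$ on $(0,b]$. The function $p=B/S'$ is smooth on $[0,b]$, and $p(0)=1$. Put $M(x)=\int_0^xS\,dx'$. Taking $p$ and the linear fields at a point $(X,\tau)$ with $0\le X\le b$, define

$$t=\tau+pV,\qquad x=X-p\zeta,\qquad M(a)=M(X)-S(X)(p\psi+\xi),\tag{18}$$

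where $\zeta=\psi-V^2/2$. In an inclined bay $p\equiv1$, and the first two formulas are the Carrier–Greenspan transformation in the form of Tuck and Hwang (1972). Our choice of $p$ gives, by (8), the exact relations

$$dM(a)=S(X)\,[dX-d(p\psi)-Vd\tau],\qquad dx-Vdt=\frac{dM(a)}{S(X)}-\frac{p'V^2}{2}\,dX.\tag{19}$$

We first show that (18) is invertible. Since $\psi_X=-V_\tau$ and $p\psi_\tau+V=-pc^2V_X$,

$$\frac{\partial(M(a),t)}{\partial(X,\tau)}=S(X)\left[(1+pV_\tau)^2-(pcV_X)^2+O(\mu^2)\right].\tag{20}$$

The velocity satisfies

$$V_{\tau\tau}=V_{\sigma\sigma}+2\kappa V_\sigma+(1/p)'V,\qquad 2\kappa=\frac{(c^2)'/2+1/p}{c}>0.$$

So $y_\pm=V_\tau\mp V_\sigma$ satisfy (15) with $d_\pm=O(V)=O(\mu)$. At the shore $y_\pm=-R_l''\ge-1+\delta$. Moreover $|(p-1)y_\pm|\lesssim\rho W/\mu\lesssim\mu$. For small $\mu$ the comparison principle gives

$$1+pV_\tau\pm pcV_X\ge\delta/2.\tag{21}$$

Hence $t_\tau\asymp1$, and $dM(a)/dX\asymp S(X)$ at fixed $t$. The map $(X,\tau)\to(a,t)$ is therefore one-to-one, and $a\asymp X$.

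The last formula in (18) can be written as

$$M(a)=M(X)\Big[1+\frac{S^2}{MS'}\,\xi_X\Big],$$

and the bracket is now known to be bounded away from zero. The functions $S^2/MS'$ and $M^{1/(n+1)}$ are smooth. So $a/X$ and $S(a)/S(X)$ are smooth functions of $(X,\xi_X)$, equal to one when $\xi_X=0$. It follows that $a-X=O_*(W)$, while $t-\tau=O_*(W/\rho)$. These shifts are $O(\mu^2)$ and $O(\mu)$, which fixes $C_*$ and allows $W$ to be evaluated at $(a,t)$. Inverting the Jacobi matrix, we find

$$X_a,\ \tau_t=O_*(1),\qquad X_t=O_*(\mu),\qquad\tau_a=O_*(1/\rho).\tag{22}$$

Consequently $O_*$ has the same meaning in both sets of variables.

Now we substitute $x(a,t)$ into (5). From (19),

$$x_t=V+O_*(\mu W^2/\rho^2),\qquad x_a=\frac{S(a)}{S(X)}\left[1+O_*(W^2/\rho^2)\right].\tag{23}$$

The wetted area is thus $S(X)[1+O_*(W^2/\rho^2)]$. The water level is a smooth function of $x$ and $A^{1/n}$. At $x=X$, $A=S(X)$ it vanishes, and its derivative in $x$ at fixed area is $-S'/B=-1/p$. The Taylor formula gives

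$$\eta=\zeta+O_*(W^2).\tag{24}$$

Next, (8) and (18) imply the identity

$$dV\wedge dx-d\psi\wedge dt=-p'(\zeta\,dV+V\,d\psi)\wedge dX.$$

In the variables $(a,t)$ it reads

$$V_tx_a+\zeta_a+V_a(V-x_t)=O_*(W^2/\mu\rho).$$

Together with (23), (24) and $W\lesssim\mu^2\le\rho^2$, this yields

$$\mathcal N[x-a]=O_*(W^2/\mu\rho).\tag{25}$$

It remains to join this solution to the linear one. Let $\chi(a)$ be smooth, equal to one for $a\le b/4$ and to zero for $a\ge b/2$. Set

$$w_0=\chi\,(x-a)+(1-\chi)\,\xi(a,t),\qquad f=\mathcal N[w_0].\tag{26}$$

The function $w_0$ satisfies (10). For $a\ge b/4$ we have $\rho\asymp1$ and $\xi_x,V=O_*(W)$. Expansion of (18) in the overlap gives

$$x-a=\xi(X,\tau)+O_*(W^2)=\xi(a,t)+O_*(W^2).$$

On functions with $w,w_a=O_*(W)$, the operator $\mathcal N$ differs from its linear part by $O_*(W^2/\mu)$. The linear part annihilates $\xi$. Its commutator with $\chi$ is of first order, and contributes $O_*(W^2/\mu)$ when applied to $x-a-\xi$. So $f$ satisfies the bound (25) in the whole bay.

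Finally, (17) gives $W/\rho^2\lesssim\beta$ and $\max_aW\lesssim\mu^2(1+|t|/\mu)^{-s}$, and we have $S/\rho^2\lesssim B$. Therefore

$$1+w_{0a}\asymp1,\qquad|D^jw_0|+|D^jw_{0a}|\lesssim\beta(t),\tag{27}$$

$$|D^jf|\lesssim\mu^2,\qquad\int_{-\sigma(1)}^T\|D^jf\|\,dt\lesssim\varepsilon\mu^{n+2},\tag{28}$$

where $\|f\|^2=\int_0^1Sf^2da$.

## 5. Dynamics of the moving shoreline

We seek the exact solution as $w=w_0+v$. As in the theory of gas flow with a vacuum boundary (Coutand and Shkoller, 2011), the energy method is applied to time derivatives, and spatial bounds are recovered from the equation. Here the estimates must be uniform over a time of order $1/\mu$ pulse durations.

Let $\Delta F$ and $\Delta G$ be the increments of $F$ and $G$ from $w_0$ to $w$. The equation for $v$ is

$$\int_0^1S\left[(v_{tt}+\Delta G+f)\,\vartheta+a\,\Delta F\,\vartheta_a\right]da=0\tag{29}$$

for all test functions with $\vartheta(1)=0$. Also $v(1,t)=0$, and $v=0$ for $t\le-\sigma(1)$.

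First let $v$ and $\vartheta$ be continuous and piecewise linear on a uniform mesh $a_i$. Then (29) is a system of ordinary differential equations. All constants below are independent of the mesh. Put $N=4\lceil n\rceil+8$ and $v_j=|D^jv|+|D^jv_a|$, and consider the longest time interval on which

$$v_j\le\mu\quad\text{for }j\le N/2.\tag{30}$$

For $j\le N$, the chain rule and (7) give $D^j\Delta F=K_jD^jv_a+Q_j$, where

$$\begin{gathered}K_j\asymp1,\qquad|DK_j|\lesssim\beta+\mu,\qquad|Q_j|\lesssim|D^jv|+\sum_{l<j}v_l,\\ |DQ_j|\lesssim|D^{j+1}v|+(\beta+\mu)\sum_{l\le j}v_l,\qquad|D^j\Delta G|\lesssim\sum_{l\le j}\left(|D^lv|+a|D^lv_a|\right).\end{gathered}\tag{31}$$

Here $K_j=\partial F/\partial w_a$ for $j\ge1$, and $K_0$ is the mean of this derivative between $w_0$ and $w$. To check (31), note that each product contains at most one derivative of $v$ of order above $N/2$. Every other differentiated factor is $O(\beta+\mu)$, by (27) and (30).

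**Energy estimate.** Let $e_j=\|D^jv_t\|^2+\|\sqrt a\,D^jv_a\|^2$. Integration from $a=1$ and the Cauchy inequality give

$$|D^jv|^2\lesssim a^{-n}e_j,\qquad\|D^jv\|^2\lesssim e_j.\tag{32}$$

Apply $D^j$ to (29) and take $\vartheta=D^jv_t$. The quantity

$$I_j=\int S\left[\tfrac12(D^jv_t)^2+\tfrac12aK_j(D^jv_a)^2+aQ_jD^jv_a\right]da$$

then satisfies

$$\frac{dI_j}{dt}=\int aS\left[\tfrac12\partial_tK_j\,(D^jv_a)^2+\partial_tQ_j\,D^jv_a\right]da-\int S\,D^j(\Delta G+f)\,D^jv_t\,da.$$

For $j\ge1$ we have $D^jv=\mu D^{j-1}v_t$. So the term with $Q_j$ in $I_j$ is bounded by a constant times $e_j^{1/2}(\|v\|^2+\sum_{l<j}e_l)^{1/2}$. For a small fixed $\gamma>0$, it follows that

$$E=\|v\|^2+\sum_{j\le N}\gamma^{j+1}I_j\asymp\sum_{j\le N}e_j.$$

By (31) and (32),

$$\frac{dE}{dt}\lesssim\Big(1+\frac\beta\mu\Big)E+E^{1/2}\sum_{j\le N}\|D^jf\|.$$

The integral of $\beta/\mu$ over all time equals $2/s$, since the strong nonlinearity acts only while the pulse is near the shore. The Gronwall inequality and (28) give

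$$E^{1/2}\lesssim\varepsilon\mu^{n+2}.\tag{33}$$

**Pointwise estimate.** Take $\vartheta=1$ on $[0,a_i]$ and $\vartheta=0$ on $[a_{i+1},1]$. Equation (29) becomes

$$\frac1{a_{i+1}-a_i}\int_{a_i}^{a_{i+1}}aS\,\Delta F\,da=\int_0^{a_{i+1}}S\,(v_{tt}+\Delta G+f)\,\vartheta\,da.\tag{34}$$

Apply $D^j$, and recall that $D^jv_a$ is constant on the cell. Its value there satisfies

$$|D^jv_a|\lesssim\langle|Q_j|\rangle+a_{i+1}^{-n-1}\int_0^{a_{i+1}}S\left(\mu^{-2}|D^{j+2}v|+|D^j\Delta G|+\mu^2\right)da,\tag{35}$$

where $\langle\cdot\rangle$ is the cell average with the weight $aS$.

Put $\Lambda=1+\mu^2/a$. For $0\le\nu<n+1$, both averages in (35) map $\Lambda^\nu$ to $O(\Lambda^\nu(a_{i+1}))$, which is $O(\Lambda^\nu)$ throughout the cell. Consider the statement

$$|D^jv|\lesssim\varepsilon\mu^2\Lambda^\nu\quad(j\le k+2),\qquad|D^jv_a|\lesssim\varepsilon\Lambda^\nu\quad(j\le k).\tag{36}$$

It holds for $\nu=(n+1)/2$ and $k=N-2$. Its first part follows from (32) and (33). Its second part follows from (35) by induction on $j$, with the Cauchy inequality and $\|D^j\Delta G\|\lesssim E^{1/2}$ used for the term with $\Delta G$.

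Suppose (36) holds for $(\nu,k)$, and let $\nu'=\max(\nu-1/2,0)$. For $a\ge\mu^2$, (32) already gives $|D^jv|\lesssim\varepsilon\mu^2$. Integrating $D^jv_a$ from $\mu^2$ towards the shore, we obtain $|D^jv|\lesssim\varepsilon\mu^2\Lambda^{\nu'}$ for $j\le k$. Since $a\Lambda^\nu\lesssim\Lambda^{\nu'}$, induction on $j$ in (35) now proves (36) for $(\nu',k-2)$. After $\lceil n\rceil+1$ such steps we reach

$$|D^jv|\lesssim\varepsilon\mu^2,\qquad|D^jv_a|\lesssim\varepsilon,\qquad j\le N/2.\tag{37}$$

As $\varepsilon/\mu\to0$, this is strictly stronger than (30) for small $\mu$. The discrete solution therefore exists, and satisfies (37), up to $t=T$.

**Passage to the limit.** The functions $D^jv$ with $j\le4$ are Lipschitz uniformly in the mesh. So is the right side of (34), as a function of $(a_{i+1},t)$. They all converge uniformly along a subsequence of refined meshes. Since $\Delta F$ increases with $v_a$ at a rate bounded below, (34) shows that $v_a$ converges for $a>0$. The limit satisfies (37) and

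$$\Delta F=\frac1{aS}\int_0^aS\,(v_{tt}+\Delta G+f)\,da'.$$

The derivative $v_a$ enters $\Delta G$ only with the factor $a$. Hence the right side, and with it $v_a$, is continuous up to $a=0$. By interpolation with (37), $v_{at}$ and $v_{att}$ are continuous too. The right side is then of class $C^1$, so $w\in C^2$ and $\mathcal N[w]=0$. The energy estimate with $j=0$, applied to the difference of two such solutions, proves uniqueness.

The shoreline has the height $R=-h(w(0,t))=-w(0,t)+O(\mu^4)$ and the onshore velocity $U=-w_t(0,t)$. At $X=0$ we have $a=0$, $p=1$, $\psi=R_l$ and $V=-R_l'$, so (18) reduces to (1). With (37), this gives the main result.

**Theorem.** *Consider any bay described in section 2 and any linear record satisfying (9). There are $\mu_0>0$ and $C$, depending only on the bay, $T$, $\delta$ and the $C_j$, with the following property. For $\mu<\mu_0$ the problem (5), (10) has a unique $C^2$ solution with $x_a>0$ for $t\le T$, so the wave breaks nowhere in the bay. If $\tau$ is defined by $t=\tau-R_l'(\tau)$, then*

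$$\begin{gathered}\left|R(t)-R_l(\tau)+\tfrac12R_l'(\tau)^2\right|\le C\varepsilon\mu^2,\qquad|U(t)-R_l'(\tau)|\le C\varepsilon\mu,\\ \left|\frac{dU}{dt}-\frac{R_l''(\tau)}{1-R_l''(\tau)}\right|\le C\varepsilon.\end{gathered}\tag{38}$$

*The maximum runup and rundown differ from their linear values by at most $C\varepsilon\mu^2$.*

For the last assertion, note that $R_l-R_l'^2/2$ has the derivative $R_l'(1-R_l'')$. It therefore has the same critical points and critical values as $R_l$. For $t>T$ both functions are $O(\mu^{3+s})$, which is within the error.

The scales of $R$, $U$ and $dU/dt$ are $\mu^2$, $\mu$ and $1$, so $\varepsilon$ is the relative error in each case. The largest shoreline acceleration is $Br/(1-Br)+O(\varepsilon)$. It grows without bound as $Br\to1$ in every bay.

## 6. Solitary wave runup

Let $\Psi(\theta)$ be any smooth pulse with compact support in $\theta\ge0$. Take for $r$ its Riemann–Liouville derivative of order $s$, so that $\hat r=(ik)^s\hat\Psi$. After the pulse,

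$$r(\theta)=\frac1{\Gamma(-s)}\int(\theta-\theta')^{-1-s}\Psi(\theta')\,d\theta',$$

which vanishes for integer $s$. The first two conditions in (9) therefore hold.

To identify the incident wave, note that $\phi=\sqrt Y\varphi$ satisfies

$$\phi_{\sigma\sigma}+\left[\omega^2-s(s-1)/\sigma^2\right]\phi=q_*\phi$$

with a smooth function $q_*(\sigma^2)$. At a fixed point $x_0>0$, the standard Bessel approximation (Olver, 1974, chapter 12) gives, as $|\omega|\to\infty$,

$$\varphi=\frac{2\cos(|\omega|\sigma-\pi s/2)+O(1/|\omega|)}{Z|\omega|^s},\qquad Z=\frac{2^{1-s}\sqrt\pi}{\Gamma(1+1/m)}\sqrt{\frac{Y(x_0)}{Y_0}},$$

where $Y_0=\lim_{x\to0}Y/\sigma^{2s}$. Substitution into (12) yields

$$\psi(x_0,t)=\frac{\mu^{2+s}}Z\left[\Psi\Big(\frac{t+\sigma}\mu\Big)+\Psi_{ref}\Big(\frac{t-\sigma}\mu\Big)+O\Big(\mu\ln\frac1\mu\Big)\right],$$

with $\hat\Psi_{ref}=e^{i\pi s\,\mathrm{sgn}\,k}\hat\Psi$. The leading incident wave, shifted by the travel time, is $\eta_{in}(t)=Z^{-1}\mu^{2+s}\Psi(t/\mu)$, and $R_l=Z\,d^s\eta_{in}/dt^s$. This linear relation is classical. For $Br<1$, the theorem turns it into a nonlinear runup law:

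$$R_{max}=Z\max\frac{d^s\eta_{in}}{dt^s}\,\left[1+O(\varepsilon)\right].\tag{39}$$

For the bottom $z=-h(x)+q(x)|y|^m$, in dimensional variables and with $h_0=h(x_0)$,

$$Z=\frac{2\sqrt\pi}{\Gamma(1+1/m)}\left(\frac{q(0)}{q(x_0)}\right)^{\frac1{2m}}\left(\frac{m+1}m\,\frac{h_0}{g\alpha^2}\right)^{\frac14+\frac1{2m}}.\tag{40}$$

For constant $q$, this agrees with formulas (30) and (39) of Zahibo et al (2005). In their formula (29) the ratio $(m+1)/m$ is printed inverted.

In a parabolic bay ($m=2$, $s=1$) we can also find the largest runup over all pulse shapes with $|\eta_{in}|\le A_0$ and $Br<1$. The second condition means $\eta_{in}'''<P$, where $P=g\alpha^2/Z$. The required inequality is a case of one due to Hörmander (1954), and it has a short proof.

For fixed $t$, the function $[\eta_{in}(t+y)-\eta_{in}(t-y)]/2$ of $y$ obeys the same two bounds. Its third divided difference at the nodes $0,0,y_1,y_2$, where $0<y_1<y_2$, is at most $P/6$. This gives

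$$\eta_{in}'(t)\le\frac{Py_1y_2}6+\frac{A_0(y_1^2+y_2^2)}{y_1y_2(y_2-y_1)}.$$

For $y_{1,2}=\ell(1/2\mp\sqrt3/6)$ and $\ell^3=72\sqrt3A_0/P$, the right side equals $(9PA_0^2)^{1/3}$. Thus

$$R_{max}\le6\left(h_0A_0^2\right)^{1/3}\left(\frac{q(0)}{q(x_0)}\right)^{1/6}\left[1+O(\varepsilon)\right].\tag{41}$$

The bound on $\eta_{in}'$ is attained by the $\ell$-periodic function equal to $Pt(t-\ell/2)(t-\ell)/6$ on $[0,\ell]$. Smoothing this function, reducing its amplitude slightly and multiplying it by a slowly varying cutoff gives admissible pulses. So the constant 6 cannot be lowered. The bound does not depend on the bottom slope, and it is $9^{1/3}\approx2.08$ times the runup of a sine wave of the same amplitude at $Br=1$.

## 7. Conclusion

The shoreline formulas of Zahibo et al (2005) have been extended, with the relative error (11), to narrow bays whose slope and cross-section vary in any smooth way compatible with (3). The result holds for every fixed breaking parameter below one and includes the existence of a non-breaking solution in the whole bay. The geometry enters the formulas only through the linear record and the slope at the shore. The error is $o(\mu)$, smaller than that of the ray approximation, so a linear computation over the actual bathymetry may be converted directly into the nonlinear motion of the shoreline.

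Unlike the solutions for inclined bays, the result is asymptotic, and the constants $\mu_0$ and $C$ have not been evaluated. It is not proved here that the order (11) is optimal, or that every wave with $Br>1$ breaks in a general bay.
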